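\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\medskip}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\sf E}\,}
\def\cc{{\bigcirc}}
\def\BB{{\cal B}}

\begin{document}

\title{\bf Edge reflection positivity without multiplicativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Szegedy characterized real edge coloring models by edge reflection positivity and multiplicativity. We remove the second condition and truncate the first. Every normalized graph parameter that is edge reflection positive up to a given size is within $O(S^{-4})$ of a mixture of edge coloring models on graphs of any fixed size, where $S$ is a Carleman sum measuring its growth. This is optimal for every rate of growth, and the representation is exact when the Carleman sums diverge.
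\end{abstract}

\section{Introduction}

An {\bf edge coloring model} attaches a weight to each multiset of colors that a vertex can see. Its partition function on a graph is the sum, over all colorings of the edges, of the product of the vertex weights. Answering a question that arose from the work of Freedman, Lov\'asz and Schrijver \cite{FLS}, Szegedy \cite{Sz} showed that the partition functions of real models are exactly the graph parameters that are {\bf edge reflection positive} and {\bf multiplicative}. Schrijver \cite{S1} gave another proof. Complex models were characterized in \cite{DGLRS} and \cite{S2}, and Whistler \cite{Wh} recently characterized models with both even and odd colors by the rank growth of their connection matrices. All these theorems concern multiplicative parameters that are defined on all graphs.

If the weights and the number of colors are random, then the expected partition function is still edge reflection positive, but it is usually not multiplicative. We call it a {\bf mixture} of edge coloring models. Averages of this kind are the observables of random tensor models, and finitely many positivity conditions are used to bound them in the tensor bootstrap \cite{LT,PPS}. For dense graph limits, Lov\'asz and Szegedy \cite{LS} proved that reflection positivity without multiplicativity leads precisely to mixtures. For edge coloring models this is false in general, because the weights are unbounded.

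We determine how much of it remains true. To a parameter that is edge reflection positive up to some size we attach a number $S$, its {\bf Carleman sum}. It is large when the range of positivity is long and the parameter grows slowly. Our main result (Theorem \ref{main}) says that on graphs of any fixed size the parameter is within $O(S^{-4})$ of a mixture. The implied constant involves the parameter only through one moment of fixed order. The number of colors is not prescribed, and no form of multiplicativity is assumed. When the Carleman sums diverge we obtain an exact characterization of mixtures (Theorem \ref{exact}), which contains Szegedy's theorem. The bound $S^{-4}$ is attained for every rate of growth (Theorem \ref{sharp}).

With a single color our question is the multidimensional moment problem, and Theorem \ref{exact} becomes a form of Nussbaum's theorem \cite{Nu,Schm}. For exponentially bounded parameters Theorem \ref{exact} can also be deduced from Szegedy's theorem and the Kadison--Dubois theorem \cite{Ma}. The quantitative statement appears to be new even for one color. For bounded moments up to order $n$ it gives the error $O(n^{-4})$, whereas the best general rate known to us for such problems is the $O(n^{-2})$ proved on the sphere by Fang and Fawzi \cite{FF}.

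The algebraic part of the proof follows \cite{Sz}, with estimates added at each step. The exponent $4$ has the same origin as in the inequality of Fefferman and Phong \cite{FP}: a nonnegative function with bounded fourth derivatives is a sum of squares of functions with bounded second derivatives. Their proof is an induction on the dimension. Since our number of colors is unbounded, we need constants that do not depend on the dimension, and we obtain such a decomposition from the Hopf--Lax formula.

\section{Mixtures and reflection positivity}

\subsection{Quantum graphs and truncated positivity}

We use the conventions of \cite{Sz}. Graphs may have loops, multiple edges and {\it circles}, which are edges without endpoints. A single circle is denoted by $\cc$. A {\it $k$-fragment} is a graph that has, in addition, $k$ open edge ends labeled $1,\dots,k$. Both ends of an edge may be open. The graph $g(F,F')$ is obtained from two $k$-fragments by joining equally labeled ends. The {\it size} $|F|$ of a graph or fragment is the number of its vertices plus the number of its edges, circles included.

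A {\it quantum graph} is a finite real linear combination of graphs. Quantum graphs form a commutative algebra under disjoint union, whose unit $1$ is the empty graph. Graph parameters are extended linearly, and $g$ bilinearly. The size of a linear combination is the largest size of its terms. For a quantum graph, a combination of fragments or a polynomial, $\|\cdot\|_1$ is the sum of the absolute values of the coefficients.

Fix $\Delta\geq1$. Unless we speak of all graphs, {\it graphs and fragments have maximum degree at most $\Delta$}. Let $\Sigma_N$ be the set of finite sums of quantum graphs $g(H,H)$, where each $H$ is a combination of $k$-fragments, for some $k\geq0$, of size at most $N/2$. Taking disjoint unions shows that $\Sigma_N\Sigma_{N'}\subseteq\Sigma_{N+N'}$.

A real parameter $f$, defined at least on the graphs of size at most $N$, is {\it edge reflection positive up to size $N$} if it is nonnegative on $\Sigma_N$. The forms $f(g(\cdot,\cdot))$ then satisfy the Cauchy--Schwarz inequality on fragments of size at most $N/2$. A parameter on all graphs is {\it edge reflection positive} if it has this property for all $N$ and $\Delta$.

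\subsection{Edge coloring models and their mixtures}

A real edge coloring model with $d\geq0$ colors is a function $t:\N^d\to\R$. Its partition function is
$$t(G)=\sum_{\psi:E(G)\to\{1,\dots,d\}}\ \prod_{v\in V(G)}t(v_\psi),$$
where $v_\psi\in\N^d$ counts the edge ends of each color at $v$. A {\it mixture} is a parameter $G\mapsto\E t(G)$, where $t$ is a random model for which every $t(G)$ is integrable. The number of colors may be random too.

The weights of $t$ are the entries of symmetric tensors $t_s\in(\R^d)^{\otimes s}$, $s\geq0$. Contracting them along the edges of a $k$-fragment $F$ gives a tensor $t(F)\in(\R^d)^{\otimes k}$, and $t(g(F,F'))=\langle t(F),t(F')\rangle$. Hence all mixtures are edge reflection positive.

Regarding the weights as variables, we obtain from each quantum graph $Q$ a polynomial, which we denote by $Z_d(Q)$. It has at most $(d+1)^\Delta$ variables. The orthogonal group $O(d)$ acts on the tensors $t_s$ and leaves $Z_d(Q)$ invariant. We write $\xi(p)$ for the Haar average of a polynomial $p$ under this action.

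\subsection{The characterization theorem}

Let $\Theta_s$ be the graph with two vertices joined by $s$ edges, and put
$$Y=Y_\Delta=1+\cc+\Theta_0+\Theta_1+\dots+\Theta_\Delta\in\Sigma_{2\Delta+2}.$$
For a model with $d$ colors, $t(Y)=1+d+\sum_{s\leq\Delta}|t_s|^2$. Thus $Y$ measures both the number of colors and the size of the weights.

\begin{theorem}\label{main}
For all $\Delta,m\geq1$ there are constants $r$ and $C$ with the following property. Let $n\geq r$, let $f$ be edge reflection positive up to size $(2\Delta+2)n$ with $f(1)=1$, and put
$$S=\sum_{j=1}^n f(Y^j)^{-1/(2j)}.$$
Then there is a random real edge coloring model $t$, taking finitely many values, such that
$$|f(G)-\E t(G)|\leq C\,f(Y^r)\,S^{-4}$$
for every graph $G$ of size at most $m$.
\end{theorem}

\begin{theorem}\label{exact}
Let $f$ be a real parameter on all graphs such that $f(1)=1$ and
$$\sum_{j=1}^\infty|f(Y_\Delta^j)|^{-1/(2j)}=\infty\quad\text{for every }\Delta.$$
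Then $f$ is edge reflection positive if and only if it is a mixture of real edge coloring models.
\end{theorem}

If $f$ is multiplicative, then the terms of each series are constant, so the series diverge. In a mixture representing $f$, every $t(G)$ then has variance $f(G^2)-f(G)^2=0$, so almost every model in the mixture has partition function $f$. This is Szegedy's theorem.

Neither the error term nor the divergence condition can be improved.

\begin{theorem}\label{sharp}
There are absolute constants $c,C>0$ with the following property. Let $\Delta\geq6$ and $1\leq n\leq\infty$. Let $(A_j)_{0\leq j\leq n}$ be a nondecreasing log-convex sequence with $A_0=1$, and suppose that $S=\sum_{j=1}^nA_j^{-1/(2j)}$ satisfies $1\leq S<\infty$. Then there is an edge reflection positive parameter $f$ on all graphs, with $f(1)=1$ and $f(Y^j)\leq C^jA_j$ for $j\leq n$, which differs from every mixture by at least $cS^{-4}$ on some graph of size at most $16$.
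\end{theorem}

\section{Examples and questions}

\subsection{Some rates of growth}

By Theorems \ref{main} and \ref{sharp}, the largest possible distance from the mixtures has the following order when $\Delta\geq6$, $m\geq16$ and $K$ is a large constant.

\begin{center}
\begin{tabular}{c|c|c}
bound on $f(Y^j)$ for $j\leq n$ & typical of weights that are & distance\\
\hline
$K^j$ & bounded & $n^{-4}$\\
$K^j\,j!$ & Gaussian & $n^{-2}$\\
$K^j\,(2j)!$ & exponentially distributed & $(\log n)^{-4}$
\end{tabular}
\end{center}

With the bound $K^j((2j)!)^{1+\varepsilon}$, even positivity on all graphs does not force $f$ to be a mixture.

\subsection{Parameters that are far from all mixtures}

Here we prove Theorem \ref{sharp}. We use the form
$$q(w,x,y,z)=w^4+x^2y^2+y^2z^2+z^2x^2-4wxyz,$$
which is nonnegative but is not a sum of squares \cite{CL}, and a quantitative version of Krein's construction of indeterminate measures (see \cite{Schm}).

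Put $\alpha_j=(A_j/A_{j-1})^{1/2}$. Log-convexity gives $\alpha_j\geq A_j^{1/(2j)}$. If $n$ is finite, put $\alpha_j=2^j$ for $j>n$. Then $\sum_{j\geq1}1/\alpha_j\leq2S$. Define an entire function and a measure on $\R$ by
$$\psi(z)=(1-iSz)^3\prod_{j\geq1}(1-iz/\alpha_j),\qquad d\mu=S\,|\psi(x)|^{-2}\,dx.$$
In the closed upper half plane $|1-iz/\alpha|\geq\max(1,|z|/\alpha)$. Therefore all moments of $\mu$ are finite, and
\begin{equation}\label{mumom}
\int x^{2j}\,d\mu\leq\pi A_j\quad(j\leq n),\qquad\int x^4\,d\mu\leq\pi S^{-4}.
\end{equation}
For the same reason $p/\psi$ lies in the Hardy space $H^2$ of the upper half plane for every real polynomial $p=\sum p_jx^j$. On the circle $z=e^{i\theta}/S$ we have $|\psi|\leq e^5$. The bound for point evaluations in $H^2$, together with $p(\bar z)=\overline{p(z)}$, gives $|p(z)|\leq C|\sin\theta|^{-1/2}\|p\|_{L^2(\mu)}$ on this circle. By Cauchy's formula $|p_j|S^{-j}\leq C\|p\|_{L^2(\mu)}$. Taking tensor products of these functionals, we get for $p=\sum p_\gamma x^\gamma$ in four variables
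\begin{equation}\label{coef}
p_\gamma^2\,S^{-2|\gamma|}\leq C\int p^2\,d\mu^{\otimes4}.
\end{equation}

The sums of squares of polynomials of degree at most $2$ form a closed cone that does not contain $q$. Separating, and adding a small multiple of a Gaussian expectation, we find a linear functional $L_0$ on the polynomials of degree at most $4$ that is positive on nonzero squares and has $L_0(q)<0$. Let $L_0$ vanish on monomials of higher degree. If $p'$ is the part of $p$ of degree at most $2$, then
$$L_0(p^2)=L_0(p'^2)+2L_0(p'(p-p'))\geq-C\sum_{|\gamma|=3,4}p_\gamma^2.$$
For $\rho\geq1$ put
$$L(p)=L_0\bigl(p(x/(\rho S))\bigr)+\rho^{-5}\int p\,d\mu^{\otimes4}.$$
By (\ref{mumom}) and (\ref{coef}),
$$L(p^2)\geq(c\rho^{-5}-C\rho^{-6})\sum_{|\gamma|=3,4}p_\gamma^2S^{-2|\gamma|},\qquad L(q)\leq\bigl(\rho^{-4}L_0(q)+C\rho^{-5}\bigr)S^{-4}.$$
Fix a large absolute constant $\rho$ and divide $L$ by $L(1)$, which lies between two positive absolute constants. Now $L$ is nonnegative on squares, $L(1)=1$ and $L(q)\leq-cS^{-4}$.

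Call the variables $x_0,x_2,x_4,x_6$, and put $x_s=0$ for all other $s$. Define $f(G)=L\bigl(\prod_vx_{\deg v}\bigr)$. This product is the partition function of a model with one color, so it maps $g(H,H)$ to a square. Hence $f$ is edge reflection positive. Moreover $f(Y^j)=L((2+|x|^2)^j)\leq C^jA_j$ by (\ref{mumom}).

Let $Q$ be obtained by substituting into $q$ the one-vertex graphs with $0,1,2,3$ loops. It has size at most $16$, and $\|Q\|_1=8$. Every model is multiplicative and so satisfies $t(Q)\geq0$, while $f(Q)\leq-cS^{-4}$. This proves Theorem \ref{sharp}.

\subsection{An open question}

The parameters just constructed are not multiplicative. For multiplicative parameters one may hope for an exact finite statement, which our method does not give.

\begin{question}
Let $f$ be multiplicative and edge reflection positive up to size $N$, with $f(\cc)=d$. For fixed $\Delta$, does a bound $N$ polynomial in $d$ and $m$ guarantee that $f$ agrees with a real edge coloring model on all graphs of size at most $m$?
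\end{question}

\section{Proof of the characterization theorem}

From now on $C$ and $c$ denote positive constants that depend only on $\Delta$ and $m$ and may change from line to line. A {\it test} is a quantum graph $Q$ of size at most $m$ such that $\|Q\|_1\leq1$ and $t(Q)\geq0$ for every real model $t$. By duality, our task is to bound $f(Q)$ from below for tests $Q$. We first solve the analogous problem for polynomials, then treat exponentially bounded parameters, and finally decompose an arbitrary parameter into bounded ones.

\subsection{Two lemmas on quantum graphs}

\begin{lemma}\label{dom}
For every graph $G$ we have $Y^{2|G|}-G^2\in\Sigma_{C|G|}$. Consequently, if $f$ is edge reflection positive up to size $C|G|$, then
$$f(G)^2\leq f(1)f(G^2)\leq f(1)f(Y^{2|G|}).$$
\end{lemma}

\begin{proof}
Suppose that a fragment $F$ arises by joining some ends of $F_1$ to some ends of $F_2$. Let $H$ be the disjoint union of $F_1$ and $F_2$, and let $H'$ be $H$ with the two labels in each of these pairs of ends exchanged. Then $g(H,H')=g(F,F)$, so
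$$g(F_1,F_1)\,g(F_2,F_2)-g(F,F)=\tfrac12\,g(H-H',H-H').$$
We can build $G$ in this way from at most $2|G|$ pieces, added one at a time. We use a star for each vertex, one edge with two open ends for each loop, and two such edges for each circle. For every piece $F_2$, and also for the empty fragment, $Y-g(F_2,F_2)\in\Sigma_{2\Delta+2}$. The first claim follows by induction, and the second by Cauchy--Schwarz.
\end{proof}

The next lemma adds bounds to the representation of invariants and of averaged squares in \cite{Sz}.

\begin{lemma}\label{rep}
For every $d$ there is a linear map $\Phi_d$ from polynomials in the weights to quantum graphs such that $Z_d(\Phi_d(p))=\xi(p)$, and the image of a monomial of degree $j$ has size at most $Cj$ and norm at most $(d+2)^{Cj}$. Moreover, if $k\geq1$, $\deg p\leq k$ and $\|p\|_1\leq1$, then $\xi(p^2)=Z_d(\sigma)$ for some $\sigma\in\Sigma_{Ck}$ with $\|\sigma\|_1\leq(d+2)^{Ck}$.
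\end{lemma}

\begin{proof}
By Weyl's first fundamental theorem \cite{W}, the $O(d)$-invariant tensors of order $2e$ are spanned by the tensors of the perfect matchings of $2e$ open ends. Invariant tensors of odd order are zero. By Hanlon and Wales \cite{HW}, the eigenvalues of the Gram matrix of the matchings are the numbers
$$\prod_i\prod_{j=1}^{\lambda_i}(d+2j-i-1),$$
where $\lambda$ runs over the partitions of $e$. Let $d\geq1$. Such a number is zero if $\lambda$ has more than $d$ parts, and otherwise it is at least $\prod_i\lambda_i!\geq e!/d^e$. There are at most $2^ee!$ matchings. By Cauchy--Schwarz, every invariant tensor of order $2e$ and Euclidean norm at most $1$ is therefore a combination of matchings whose coefficients have total absolute value at most $(2d+1)^e$. This holds trivially for $d=0$ too.

For a sequence $I=(s_1,\dots,s_j)$ in $\{0,\dots,\Delta\}$, let $F_I$ be the disjoint union of stars with these degrees, so that $t(F_I)=t_{s_1}\otimes\dots\otimes t_{s_j}$. A monomial has the form $\langle u,t(F_I)\rangle$ with $|u|=1$. Average $u$ over $O(d)$, write the result as a combination $M$ of matchings as above, and let $\Phi_d$ map the monomial to $g(F_I,M)$.

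For the last claim write $p=\langle u,\bigoplus_It(F_I)\rangle$ with $|u|\leq1$, where $I$ runs over the at most $(\Delta+2)^k$ sequences of length at most $k$. Let $K$ be the positive semidefinite square root of the average of $uu^T$ over $O(d)$. Its blocks $K_{IJ}$ are invariant tensors of norm at most $1$, and
$$\xi(p^2)=\sum_I\Bigl|\sum_JK_{IJ}\,t(F_J)\Bigr|^2.$$
Writing $K_{IJ}$ in terms of matchings and attaching these to $F_J$ turns the inner sum into $t(H_I)$, where $H_I$ has size at most $Ck$ and norm at most $(d+2)^{Ck}$. Take $\sigma=\sum_Ig(H_I,H_I)$.
\end{proof}

\subsection{Nonnegative functions as integrals of squares}

We write $|\nabla^jP|$ for the norm of the $j$-th derivative as a multilinear map. The constants in the next lemma are absolute. In particular they do not depend on $D$.

\begin{lemma}\label{fp}
Let $P:\R^D\to[0,\infty)$ be smooth, with $|\nabla^jP|\leq1/40$ for $0\leq j\leq5$. Then there are $C^4$ functions $U_\tau:\R^D\to\R^D$ and $V_\tau:\R^D\to\R$, for $\tau>0$, such that
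$$P=\int_0^\infty\bigl(|U_\tau|^2+V_\tau^2\bigr)\,d\tau$$
and each of the two families $E=U,V$ satisfies
\begin{equation}\label{fp1}
|E_\tau|\leq C(1+\tau)^{-3/2},\qquad|\nabla^4E_\tau|\leq C(1+\tau)^{1/2},
\end{equation}
\begin{equation}\label{fp2}
\int_0^\infty|E_\tau(x)|\,|\nabla^4E_\tau(x')|\,d\tau\leq C\qquad\text{for all }x,x'.
\end{equation}
\end{lemma}

\begin{proof}
Consider the Hopf--Lax evolution of $P$ (see \cite{Ev}),
$$u_\tau(x)=\min_y\Bigl(P(y)+\frac{|x-y|^2}{2\tau}\Bigr),\qquad s=s(\tau,x)=\tau^2u_\tau(x).$$
The function $s$ is continuous, and $s/\tau$ is nondecreasing in $\tau$. We first show that $u_\tau$ is regular where $s<1/8$.

Let $\tau\geq1$ and $p(y)=\tau^2P(y/\sqrt\tau)$. Then $|\nabla^4p|,|\nabla^5p|\leq1$, and $s(\tau,x)=w(\sqrt\tau x)$, where $w(x)=\min_y(p(y)+|x-y|^2/2)$. Since $p(y\pm v)\geq0$, Taylor's formula gives
\begin{equation}\label{tay}
\Bigl|\nabla p(y)[v]+\tfrac16\nabla^3p(y)[v,v,v]\Bigr|\leq p(y)+\tfrac12\nabla^2p(y)[v,v]+\tfrac1{24}|v|^4.
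\end{equation}
In particular all eigenvalues of $\nabla^2p(y)$ are at least $-2p(y)-1/12$.

Suppose that $w(x)<1/8$. Every minimizer $y$ has $p(y)<1/8$ and $|x-y|<1/2$. If there were two minimizers, the maximum $M$ of $p$ on the segment between them would satisfy $M\leq1/8+(2M+1/12)/8$, and so $M<1/5$. The function being minimized would then be strictly convex on that segment, which is impossible. So the minimizer $y=y(x)$ is unique, and hence continuous in $x$. It satisfies
\begin{equation}\label{prox}
y+\nabla p(y)=x,
\end{equation}
and $H=I+\nabla^2p(y)\geq I/2$. By the implicit function theorem $y(x)$ is smooth, and $\nabla w(x)=x-y(x)$.

We estimate the derivatives of $y$ in the norm $|v|_H=\langle v,Hv\rangle^{1/2}$. If $|v|_H\leq1$, then $|v|\leq\sqrt2$ and $\nabla^2p(y)[v,v]\leq1$. Applying (\ref{tay}) to $v$ and $2v$ gives $|\nabla^3p(y)[v,v,v]|\leq C$. By polarization, $\nabla^3p(y)$ is bounded by an absolute constant with respect to $|\cdot|_H$. So are $\nabla^4p(y)$ and $\nabla^5p(y)$.

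Now differentiate (\ref{prox}) in $j\leq4$ directions of Euclidean length $1$, and let $y^{(j)}$ be the resulting derivative of $y$. For $j=1$ the vector $Hy^{(1)}$ has length $1$. For $j\geq2$, the form $\langle Hy^{(j)},\cdot\rangle$ is a sum of boundedly many terms $-\nabla^{i+1}p(y)[y^{(j_1)},\dots,y^{(j_i)},\cdot\,]$ with $2\leq i\leq j$ and $j_1+\dots+j_i=j$. Evaluating at $y^{(j)}$ gives $|y^{(j)}|_H\leq C$ by induction. Hence the derivatives of $w$ up to order $5$ are bounded by $C$ on $\{w<1/8\}$.

For $\tau\leq1$ we have $s\leq1/40$, and the function being minimized is strictly convex. Its minimizer solves $y+\tau\nabla P(y)=x$. The same induction in the Euclidean norm bounds $\nabla u_\tau(x)=\nabla P(y)$ and its derivatives up to order $4$. In both cases the implicit function theorem gives smoothness in $(\tau,x)$ on $\{s<1/8\}$. There $\nabla u_\tau=(x-y)/\tau$, where $y$ is the minimizer in the definition of $u_\tau$, and so
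\begin{equation}\label{hj}
\partial_\tau u_\tau=-\tfrac12|\nabla u_\tau|^2,\qquad|\nabla u_\tau|^2\leq2s\tau^{-3}.
\end{equation}

Put $a=1/20$ and $b=1/10$. Define $\varphi$ by $\varphi(0)=0$, $\varphi'(0)=1$, $\varphi''(s)=-\kappa(s-a)^9(b-s)^9$ on $[a,b]$ and $\varphi''=0$ elsewhere, with $\kappa$ chosen so that $\varphi'(b)=0$. Then $\varphi'$ is positive exactly for $s<b$, and $\varphi-s\varphi'$ is positive exactly for $s>a$. Each is zero elsewhere and vanishes to order exactly $10$ at the endpoint, so both have $C^4$ square roots. Define
$$U_\tau=\sqrt{\varphi'(s)/2}\;\nabla u_\tau,\qquad V_\tau=\tau^{-3/2}\sqrt{2(\varphi(s)-s\varphi'(s))},$$
with $U_\tau=0$ where $s\geq b$. By (\ref{hj}) on $\{s<1/8\}$, and trivially on $\{s>b\}$,
$$-\partial_\tau\bigl(\tau^{-2}\varphi(s)\bigr)=|U_\tau|^2+V_\tau^2.$$
Since $\tau^{-2}\varphi(s)$ tends to $P$ as $\tau\to0$ and to $0$ as $\tau\to\infty$, the integral formula follows.

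For $\tau\geq1$, both $U_\tau$ and $V_\tau$ are $\tau^{-3/2}$ times a function of $\sqrt\tau x$ that is bounded together with its first four derivatives. For $\tau\leq1$ we have $U_\tau=\nabla u_\tau/\sqrt2$ and $V_\tau=0$. This proves (\ref{fp1}) and bounds the part of (\ref{fp2}) with $\tau\leq1$. By (\ref{fp1}) and (\ref{hj}), the remaining part is at most a constant times
$$\int_{s(\tau,x)\leq b}\sqrt{s(\tau,x)}\,\frac{d\tau}\tau\quad\text{for }U,\qquad\int_{a\leq s(\tau,x')\leq b}\frac{d\tau}\tau\quad\text{for }V.$$
Because $s/\tau$ is nondecreasing, these integrals are at most $2\sqrt b$ and $\log(b/a)$.
\end{proof}

\subsection{Almost positive functionals on polynomials}

\begin{prop}\label{poly}
Let $k\geq m$, and let $L$ be a linear functional on the real polynomials of degree at most $2k$ in $D$ variables. Suppose that $|L(x^\alpha)|\leq1$ for all monomials, and that $L(q^2)\geq-2^{-k}\|q\|_1^2$ whenever $\deg q\leq k$. Then every polynomial $p$ of degree at most $m$ that is nonnegative on $\R^D$ satisfies
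$$L(p)\geq-CD^8k^{-4}\|p\|_1.$$
\end{prop}

\begin{proof}
We may assume that $\|p\|_1=1$ and, since $L(p)\geq-1$, that $k/D^2$ is large. For a real entire function $F$, let $\Lambda(F)$ be the value of $L$ on its Taylor polynomial of degree $2k$ at $0$, and put $\|F\|_*=\sum_\alpha2^{|\alpha|}|\partial^\alpha F(0)|/\alpha!$. If $q$ is the Taylor polynomial of degree $k$, then $F^2-q^2$ has only terms of degree greater than $k$, and $\|F^2-q^2\|_*\leq\|F\|_*^2$. Hence
\begin{equation}\label{almost}
\Lambda(F^2)\geq-2^{1-k}\|F\|_*^2.
\end{equation}

Let $\BB_T$ be the space of bounded real functions whose Fourier transform is supported in $[-T,T]^D$. Bernstein's inequality $\|\partial^\alpha F\|_\infty\leq T^{|\alpha|}\|F\|_\infty$ gives $\|F\|_*\leq e^{2DT}\|F\|_\infty$ on $\BB_T$. Let $j_T\in\BB_{T/2}$ be the function $\prod_i(\sin(Tx_i/8)/x_i)^4$, normalized in $L^2(\R^D)$. Then $J_T=j_T^2$ is an even product probability density, and the second and fourth moments of each coordinate are $O(T^{-2})$ and $O(T^{-4})$. Put $T_1=k/(8D)$ and $T=cT_1/\sqrt D$ with a small constant $c$. We claim that
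\begin{equation}\label{supb}
|\Lambda(F)|\leq3\|F\|_\infty\qquad(F\in\BB_{2T}).
\end{equation}

The function $\nu(z)=\Lambda(J_{T_1}(\cdot-z))$ has integral $L(1)\leq1$. By (\ref{almost}), Minkowski's inequality and Plancherel's theorem, its negative part has integral at most
$$2^{1-k}\int\|j_{T_1}(\cdot-z)\|_*^2\,dz\leq2^{1-k}e^{2DT_1}\leq\tfrac14.$$
So $|\Lambda(J_{T_1}*F)|=|\int F\nu|\leq\frac32\|F\|_\infty$. Convolving in one coordinate at a time and using Bernstein's inequality, we also get $\|F-J_{T_1}*F\|_\infty\leq CD(T/T_1)^2\|F\|_\infty\leq\frac12\|F\|_\infty$. The norm of $\Lambda$ on $\BB_{2T}$ is finite, and it therefore satisfies $\|\Lambda\|\leq\frac32+\frac12\|\Lambda\|$. This proves (\ref{supb}).

Next we replace $p$ by a function in $\BB_{2T}$. Fix a smooth compactly supported function $\eta_0$ on $\R$ with $\eta_0(x)=x$ on $[-20,20]$. Let $l=\lfloor T/m\rfloor$, let $\kappa$ be the probability density proportional to $(\sin x/x)^{2l}$, and put $\eta=\kappa*\eta_0$. For complex $|z|\leq2$,
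$$|\eta(z)-z|=\Bigl|\int_{|x|\geq20}\kappa(z-x)(\eta_0(x)-x)\,dx\Bigr|\leq C2^{-l},$$
because $|\kappa(z-x)|\leq C\sqrt l\,(e^2/(|x|-2))^{2l}$ in the integral. By Cauchy's estimates, the Taylor coefficients of $\eta(z)-z$ have total absolute value at most $C2^{-l}$. Hence the nonnegative function $P(x)=p(\eta(x_1),\dots,\eta(x_D))\in\BB_{2T}$ satisfies
\begin{equation}\label{Pp}
|\Lambda(P)-L(p)|\leq C2^{-l}\leq CT^{-4}.
\end{equation}
The derivatives of $\eta$ are bounded by those of $\eta_0$, and each monomial of $p$ involves at most $m$ variables. So $|\nabla^jP|\leq C$ for $j\leq5$. Applying Lemma \ref{fp} to a constant multiple of $P$ gives families $U,V$ for $P$.

Put $K=2J_T-J_T*J_T$ and $h=\sqrt D/T$. This kernel has integral $1$, its moments of orders $1,2,3$ vanish, $\int|K|\leq3$, and $\int|z|^4|K(z)|\,dz\leq Ch^4$. For $E=U,V$ let $R_\tau=K*E_\tau-E_\tau$. Taylor's formula gives
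$$|R_\tau(x)|\leq\int|K(z)|\,|z|^4\int_0^1|\nabla^4E_\tau(x-\lambda z)|\,d\lambda\,dz.$$
Thus $\int|E_\tau(x)|\,|R_\tau(x)|\,d\tau\leq Ch^4$ by (\ref{fp2}), while (\ref{fp1}) gives
$$\int_0^\infty|R_\tau(x)|^2\,d\tau\leq C\int_0^\infty\min\bigl(h^8(1+\tau),(1+\tau)^{-3}\bigr)\,d\tau\leq Ch^4.$$
It follows that
$$\tilde P=\int_0^\infty\bigl(|K*U_\tau|^2+(K*V_\tau)^2\bigr)\,d\tau\in\BB_{2T}$$
satisfies $\|P-\tilde P\|_\infty\leq Ch^4$. The integrand is a sum of $D+1$ squares of functions in $\BB_T$, so (\ref{almost}) and (\ref{fp1}) give $\Lambda(\tilde P)\geq-CD2^{-k}e^{4DT}\geq-CD2^{-k/2}$. Together with (\ref{supb}), (\ref{Pp}) and $h\leq CD^2/k$, this proves the proposition.
\end{proof}

\subsection{Bounded parameters and the number of colors}

\begin{prop}\label{bdd}
Let $R,N$ be positive integers with $N\geq m$. Let $f$ be edge reflection positive up to size $N$, with $|f(G)|\leq R^{|G|}$ whenever $|G|\leq N$. Then $f(Q)\geq-CR^CN^{-4}$ for every test $Q$.
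\end{prop}

\begin{proof}
Put $k=\lfloor c_0N/R\rfloor$, where $c_0$ is a small constant. Since $f(Q)\geq-R^m$, we may assume that $N/R^2$ is large, and in particular that $k\geq\max(R,m)$.

Call a quantum graph {\it moderate} if it has size at most $Ck$ and norm at most $(2R)^{Ck}$. Call a number {\it negligible} if its absolute value is at most $(2R)^{Ck}2^{-N/16}$. These words are used a bounded number of times, with constants $C$ that do not depend on $c_0$. We choose $c_0$ so small that all sizes below stay within the range of positivity and all negligible numbers are at most $2^{-N/32}\leq2^{-k}$ in absolute value.

We first show that the circle almost takes integer values. Write $(\cc)_j=\cc(\cc-1)\cdots(\cc-j+1)$. As in \cite{Sz}, gluing the signed sum of the $j!$ permutation matchings to itself gives $j!\,(\cc)_j$, so $(\cc)_j\in\Sigma_{2j}$. Put $B=2R$, $\omega=(\cc)_{B+1}$ and $j=\lfloor N/4\rfloor$. The nonnegative polynomial $B(x/B)^{2j}-x+B$ is a sum of squares, and $\omega^2=(\cc-B)(\cc)_B(\cc)_{B+1}$. Therefore
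$$f(\omega^2)\leq B\,f\bigl((\cc/B)^{2j}(\cc)_B(\cc)_{B+1}\bigr)\leq B\,4^{-j}(3R)^{2B+1}\leq2^{-N/4}.$$

Let $\ell_0,\dots,\ell_B$ be the Lagrange interpolation polynomials for the points $0,\dots,B$, evaluated at $\cc$. They are moderate, their sum is $1$, and $(\cc-d)\ell_d$ is $\omega$ times a scalar of absolute value at most $1$. Suppose that $u$ is a polynomial with $u(d)=0$, and that $u(\cc)$ and $P$ are moderate. Then $\ell_du(\cc)P$ is $\omega$ times a moderate quantum graph, and Cauchy--Schwarz gives
\begin{equation}\label{negl}
|f(\ell_du(\cc)P)|\leq(2R)^{Ck}2^{-N/8}.
\end{equation}
Apply this to $\ell_d(\ell_d-1)Q$ and to $\ell_d(\ell_d^3-1)$. We see that $f(Q)-\sum_df(\ell_d^2Q)$ is negligible and that $\sum_df(\ell_d^4)\leq2$. The latter gives, by Cauchy--Schwarz,
\begin{equation}\label{ldb}
|f(\ell_d^2G)|\leq2R^{|G|}\qquad(|G|\leq N/2).
\end{equation}

Next we prove an approximate version of the lifting lemma of \cite{Sz}:
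\begin{equation}\label{rel}
\text{if $P$ is moderate and $Z_d(P)=0$, then $f(\ell_d^2P)$ is negligible.}
\end{equation}
By (\ref{negl}) we may replace each circle in $P$ by the scalar $d$. Graphs with different multisets of degrees contribute different monomials to $Z_d(P)$, and there are at most $2^{Ck}$ such multisets. So we may assume that all terms of $P$ have the same degrees.

Then $P=g(F,M)$, where $F$ is a disjoint union of stars and $M$ is a combination of matchings with $\|M\|_1\leq\|P\|_1$. By averaging, we may take $M$ invariant under the permutations of the open ends induced by the symmetries of $F$. The tensors $t(F)$, as $t$ runs over the models with $d$ colors, span the space of all tensors with this invariance. Since $Z_d(P)=0$, the tensor of $M$ is orthogonal to all of them, and so it is zero. Thus $g(M,M)=u(\cc)$ with $u(d)=0$. Now (\ref{rel}) follows from (\ref{negl}) and
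$$f(\ell_d^2P)^2\leq f\bigl(\ell_d^2\,g(F,F)\bigr)\,f\bigl(\ell_d^2\,u(\cc)\bigr).$$

For $0\leq d\leq B$, define $L_d(p)=f(\ell_d^2\Phi_d(p))$ on the polynomials of degree at most $2k$ in the weights of a model with $d$ colors. By Lemma \ref{rep} and (\ref{ldb}), $|L_d(x^\alpha)|\leq2\rho^{|\alpha|}$ with $\rho=(2R)^C$. If $\deg q\leq k$ and $\|q\|_1=1$, take $\sigma$ for $q$ from Lemma \ref{rep}. Then (\ref{rel}) applies to $\Phi_d(q^2)-\sigma$, and $f(\ell_d^2\sigma)\geq0$. Hence $L_d(q^2)\geq-2^{-k}$.

So Proposition \ref{poly} applies to the functional $p\mapsto\frac12L_d(p(x/\rho))$, with $D\leq(B+1)^\Delta$. The polynomial $Z_d(Q)$ is nonnegative, has degree at most $m$ and has norm at most $(B+1)^m$. We obtain
$$L_d(Z_d(Q))\geq-CR^Ck^{-4}.$$
Finally, $Z_d(Q)$ is invariant, so (\ref{rel}) applies to $\Phi_d(Z_d(Q))-Q$. Thus $L_d(Z_d(Q))-f(\ell_d^2Q)$ is negligible, and summing over $d$ completes the proof.
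\end{proof}

\subsection{Decomposition into bounded parameters}

Let $f$, $n$ and $S$ be as in Theorem \ref{main}, and put $a_j=f(Y^j)$. Positivity on $Y^j-1$ and on $Y^{j-1}(Y-\lambda)^2$ shows that $a_j\geq1$ and that the sequence is log-convex. Hence the terms of $S$ are nonincreasing, and $S\leq n$. In this section we prove the following.

\begin{prop}\label{dual}
There is $r=r(\Delta,m)$ such that, if $n\geq r$, then $f(Q)\geq-Ca_rS^{-4}$ for every test $Q$.
\end{prop}

Lemma \ref{dom} gives $f(Q)^2\leq f(Q^2)\leq a_{2m}$, so we may assume that $S$ is large. For a real polynomial $q(y)=q_0(y^2)+yq_1(y^2)$ put
$$W(q)=q_0(Y)^2+Yq_1(Y)^2\in\Sigma_{(2\Delta+2)\deg q}.$$
Since $f(W(q))\geq0$ for $\deg q\leq n$, the sequence $a_0,0,a_1,0,\dots,a_n$ has a positive semidefinite Hankel matrix. By the solution of the truncated Hamburger problem \cite{Schm}, all its terms except possibly the last are the moments of a measure. So there is a symmetric probability measure $\mu$ on $\R$ with $\int y^{2j}\,d\mu=a_j$ for $j<n$. Put $k=\lfloor c_1S\rfloor$, where $c_1$ is a sufficiently small constant.

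\begin{lemma}\label{carl}
For $|\theta|\leq k$ there are complex polynomials $e_\theta$ of degree at most $n/8$, depending continuously on $\theta$, such that
$$\bigl\|y^j\bigl(e_\theta(y)-e^{i\theta y}\bigr)\bigr\|_{L^4(\mu)}\leq2^{1-k}\qquad(0\leq j\leq k).$$
\end{lemma}

\begin{proof}
For $j\leq n/4$ let $b_j=\|y^j\|_{L^4(\mu)}=a_{2j}^{1/4}$ and $\beta_j=b_j/b_{j-1}$, so that $1\leq\beta_1\leq\beta_2\leq\cdots$. Carleman's inequality and the monotonicity of the terms of $S$ give
$$\sum_{j\leq n/4}\frac1{\beta_j}\geq\frac1e\sum_{j\leq n/4}a_{2j}^{-1/(4j)}\geq\frac S{8e}.$$
Let $\nu=k+k\log_2\beta_k$. The indices $j\leq8\nu$ contribute at most $k+8\nu/\beta_k\leq17k$ to the left side. Let $I$ be the set of powers of two $l$ with $\nu\leq l\leq n/16$, and put $\theta_l=l/(2e\beta_{4l})$. Grouping the remaining indices into the blocks $4l\leq j<8l$, we find
$$\sum_{l\in I}\theta_l\geq\frac1{8e}\Bigl(\frac S{8e}-17k\Bigr)\geq k.$$

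Write $\theta=\lambda\sum_{l\in I}\theta_l$ with $|\lambda|\leq1$. Let $e_\theta$ be the product, over $l\in I$, of the Taylor polynomials of degree $l-1$ of $e^{i\lambda\theta_ly}$. Its degree is at most $n/8$. The error in the factor with index $l$ is at most $(\theta_l|y|)^l/l!\leq(|y|/(2\beta_{4l}))^l$. Hence
$$|e_\theta(y)-e^{i\theta y}|\leq\sum_{\emptyset\neq J\subseteq I}\ \prod_{l\in J}\Bigl(\frac{|y|}{2\beta_{4l}}\Bigr)^l.$$
The sums $s(J)=\sum_{l\in J}l$ are distinct integers, none smaller than $\nu$. Cut the indices $j+1,\dots,j+s(J)$ into consecutive blocks of lengths $l\in J$, in increasing order. The indices in the block of length $l$ are at most $k+2l\leq4l$. Therefore $b_{j+s(J)}\leq b_k\prod_{l\in J}\beta_{4l}^l$, and the norm in the lemma is at most $b_k\sum_{s\geq\nu}2^{-s}\leq\beta_k^k\,2^{1-\nu}=2^{1-k}$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{dual}.}
Let $\chi(y)=\gamma(\sin y/y)^k$, normalized so that $\int\chi^2\,dy=1$. Then $\gamma^2\leq C\sqrt k$, and $\chi/\gamma$ is an average of the functions $e^{i\theta y}$ with $|\theta|\leq k$. Averaging $\gamma e^{-i\theta z}e_\theta$ in the same way and taking real parts, we obtain real polynomials $q_z$ of degree at most $n/8$, continuous in $z\in\R$, with
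\begin{equation}\label{qz}
\bigl\|y^j\bigl(q_z(y)-\chi(y-z)\bigr)\bigr\|_{L^4(\mu)}\leq e^{-ck}\qquad(0\leq j\leq k).
\end{equation}

The parameter $f_z(G)=f(W(q_z)G)$ is edge reflection positive up to size $(\Delta+1)n$, and $f_z(Y^j)=\int q_z^2y^{2j}\,d\mu$ for $j\leq k$. Put $R_z=\lceil(|z|+2)^2\rceil$. If $|y-z|\leq2$, then $y^2\leq R_z$. If $|y-z|>2$, then $y^2\leq R_z(y-z)^2/4$, and so $\chi(y-z)^2y^{2j}\leq\gamma^24^{-k}R_z^j$ for $j\leq k$. With (\ref{qz}) this gives
$$f_z(Y^j)\leq w(z)R_z^j\quad(0\leq j\leq k),\qquad w(z)=2\int_{|y-z|\leq2}\chi(y-z)^2\,d\mu(y)+e^{-ck}.$$
Since $k\leq c_1n$, Lemma \ref{dom} yields $|f_z(G)|\leq w(z)R_z^{|G|}$ for $|G|\leq k/2$. By Proposition \ref{bdd}, applied to $f_z/w(z)$, we have $f_z(Q)\geq-Cw(z)R_z^Ck^{-4}$. Put $W=\int_{-S}^SW(q_z)\,dz$. Integrating over $z$, we get for a suitable $r$
\begin{equation}\label{WQ}
f(WQ)\geq-Ck^{-4}\Bigl(1+\int(|y|+5)^{2C}\,d\mu\Bigr)\geq-Ca_rS^{-4}.
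\end{equation}

It remains to compare $W$ with $1$. The function $1-\int_{-S}^S\chi(y-z)^2\,dz$ takes values in $[0,1]$ and is at most $e^{-ck}$ for $|y|\leq S-2$. By Markov's inequality, the set $\{|y|>S-2\}$ has measure at most $Ca_4S^{-8}$. By (\ref{qz}), replacing $\chi(y-z)$ by $q_z(y)$ changes this function by at most $e^{-ck}$ in $L^2(\mu)$. Passing to the even part does not increase the norm, so
$$f\bigl((1-W)^2\bigr)\leq\Bigl\|1-\int_{-S}^Sq_z^2\,dz\Bigr\|_{L^2(\mu)}^2\leq Ca_4S^{-8}.$$
By Cauchy--Schwarz, $|f((1-W)Q)|\leq C(a_4a_{2m})^{1/2}S^{-4}$. Together with (\ref{WQ}), and with $r\geq\max(4,2m)$, this proves the proposition.\hfill$\square$

\subsection{Construction of the mixtures}

\noindent{\bf Proof of Theorem \ref{main}.}
Consider the convex hull of the vectors $(t(G))_{|G|\leq m}$, where $t$ runs over all real models. Let $\varepsilon$ be its distance from $(f(G))_{|G|\leq m}$ in the maximum norm. If $\varepsilon>0$, separation gives a quantum graph $Q$ of size at most $m$ with $\|Q\|_1=1$ and
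$$f(Q)+\varepsilon\leq\lambda:=\inf_tt(Q).$$
The model with one color and all weights $1$ shows that $\lambda\leq1$, and Lemma \ref{dom} gives $\lambda\geq f(Q)\geq-a_{2m}$. So $(Q-\lambda)/(2a_{2m})$ is a test. By Proposition \ref{dual} and log-convexity,
$$\varepsilon\leq Ca_{2m}a_rS^{-4}\leq Ca_{r+2m}S^{-4}.$$
Enlarging $r$ and $C$ finishes the proof.\hfill$\square$
\medskip

\noindent{\bf Proof of Theorem \ref{exact}.}
We have seen that mixtures are edge reflection positive. Conversely, let $f$ be edge reflection positive. Apply Theorem \ref{main} with $m=j$, $\Delta=2j$ and $n$ large. This gives random models $t^{(j)}$, each taking finitely many values, such that $\E t^{(j)}(G)\to f(G)$ for all graphs $G$.

The models form a Polish space, the disjoint union of the product spaces $\R^{\N^d}$. Sets of the form $\{t:t(\cc)\leq K,\ t(\Theta_s)\leq K_s\text{ for all }s\}$ are compact in it. The expectations of each of the nonnegative variables $t^{(j)}(\cc)$ and $t^{(j)}(\Theta_s)$ are bounded in $j$. By Markov's inequality the laws of the $t^{(j)}$ are tight, so a subsequence converges in law to a random model $t$. For every $G$, the partition function on $G$ is a continuous function of the model, and the second moments $\E t^{(j)}(G^2)$ are bounded. Hence $t(G)$ is integrable and $\E t(G)=f(G)$.\hfill$\square$

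\end{document}
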